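\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\duav}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short construction of the global attractor for a
Cahn-Hilliard-chemotaxis model with logistic degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}
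\maketitle

\begin{abstract}
We study the Cahn-Hilliard system with a singular potential, coupled to a nutrient
equation with Keller-Segel cross-diffusion and a quadratic logistic source.
Schimperna and Segatti showed that this problem is well posed and has a global
attractor when the squared chemotactic coefficient is at most three times the
lower bound of the degradation rate. We give a shorter proof, with the same
assumptions, phase space and regularity of the attractor. The mass of the nutrient
replaces its entropy in the energy estimate, and a single $L^{3/2}$ bound leads
directly to dissipativity in the phase space. Compactness then follows from the
uniqueness estimate, applied to a trajectory and its time translates, so no
higher-order energy estimate is needed. All computations are valid in the class of
weak solutions, and existence is proved without an approximation scheme.
\end{abstract}

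\noindent{\bf AMS (MOS) subject classification:} 35B41, 35D30, 35K35, 35Q92, 92C17.

\section{Introduction}

In a smooth bounded domain $\Omega\subset\RR^d$, $d\in\{2,3\}$, we study the system
\begin{align}
 &\fhi_t-\Delta\mu=0,\label{CH1}\\
 &\mu=-\Delta\fhi+\eta-\lambda\fhi-\chi\sigma,\qquad \eta\in\beta(\fhi),\label{CH2}\\
 &\sigma_t-\Delta\sigma+\chi\dive(\sigma\nabla\fhi)
   =g(\sigma,\fhi):=k(\sigma,\fhi)\sigma-h(\sigma,\fhi)\sigma^2,\label{nutr}
\end{align}
with homogeneous Neumann conditions for $\fhi$, $\mu$ and $\sigma$. In tumor growth
modeling, $\fhi$ distinguishes tumor from healthy tissue, $\mu$ is its chemical
potential, and $\sigma\ge0$ is the concentration of a nutrient. The maximal monotone
graph $\beta$ confines $\fhi$ to $[-1,1]$. The main examples are
$\beta(r)=\log(1+r)-\log(1-r)$ and the double obstacle graph. The constant $\chi>0$
measures the chemotactic drift, which competes with the degradation term $-h\sigma^2$.

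This coupling was introduced by Rocca, Schimperna and Signori \cite{RSS}, who obtained
weak solutions and, under further restrictions, regularity and uniqueness. Variants of
the model are treated in \cite{AS,GSS,Sch}. Giorgini, He and Wu \cite{GHW} added a fluid
flow and gave a complete approximation scheme. Lasarzik, Rocca and Schimperna \cite{LRS}
constructed global weak and local strong solutions without logistic degradation, and
proved weak-strong uniqueness.

The long-time behavior was analyzed by Schimperna and Segatti \cite{SS}. Assuming
$\chi^2\le3\inf h$, they proved well-posedness for $\fhi_0$ of finite energy and
$\sigma_0\in H^{1/2}(\Omega)$, and the existence of the global attractor. Theirs is the only
proof known to us. It starts from the physical energy, which contains
$\sigma\ln\sigma$. It then bounds $\sigma$ successively in $L^{3/2}$, $L^2$, $H^{1/2}$ and
$H^1$, in alternation with three estimates of $\beta(\fhi)$, and ends with the second energy
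estimate for the Cahn-Hilliard system. Uniqueness is a separate argument. The a priori
estimates are derived formally, and their justification by approximation is only sketched.

The present paper proves the same result with one elliptic lemma, three a priori estimates
and the uniqueness estimate. Three observations make this possible.
\begin{enumerate}
\item The entropy is unnecessary. If $\sigma\ln\sigma$ is replaced in the energy by a large
multiple of $\sigma$, the degradation absorbs all coupling terms.
\item The $L^{3/2}$ estimate already bounds $\sigma$ in $L^4_tL^2_x$, and therefore
$\Delta\fhi$ in the same space. This is exactly what the $H^{1/2}$ estimate requires, so the
intermediate steps disappear.
\item The uniqueness estimate, applied to time translates, bounds $\fhi_t$ and $\sigma_t$
in $(H^1)'$ uniformly for large times. The regularity of the attractor can then be read
off from \eqref{CH2} and \eqref{nutr} at a fixed time.
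\end{enumerate}
The estimates that remain use only test functions that are admissible for weak solutions.
Hence a local existence argument and continuation give a complete existence proof.

Several ingredients are borrowed. The phase space, the exponent $3/2$ and the
$H^{1/2}$ test come from \cite{SS}, and the metric from \cite{RS}. The one-sided bound on
the singular term, its use against the degradation, and the comparison of two solutions in
dual norms come from \cite{RSS,SS}. The monotonicity inequality \eqref{BS} goes back to
Brezis and Strauss \cite{BS}, and the control of the mean of $\mu$ to \cite{KNP,MZ}. The
subdifferential formulation of the Cahn-Hilliard system is that of \cite{KNP,AW}.
Regularization by difference quotients is classical; see \cite{ABG} for an instance with a
singular potential. Adding lower-order functionals to exploit logistic damping is also
a familiar device in chemotaxis, see \cite{Wi}. Our contribution is the shorter route
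obtained by combining these tools as above. We do not weaken the condition on $\chi$ in
three dimensions. Nor do we revisit the strict positivity result \cite[Theorem~2.11]{SS},
which plays no role for the attractor.

Section~\ref{sec:main} fixes the assumptions and states the results.
Section~\ref{sec:apriori} proves existence and dissipativity, Section~\ref{sec:uni} proves
uniqueness, and Section~\ref{sec:asy} constructs the attractor.

\section{Setting and main results}\label{sec:main}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and
$W=\{v\in H^2(\Omega):\partial_{\boldsymbol n}v=0\text{ on }\partial\Omega\}$.
The scalar product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$, the norm of
$L^q(\Omega)$ is $\|\cdot\|_q$, and $\duav{\cdot,\cdot}$ is the pairing of $V'$ and $V$.
The mean of $v$ is $v_\Omega$, and $v_\pm=\max\{\pm v,0\}$.

Let $V_0\subset V$ and $V_0'\subset V'$ be the subspaces of elements with zero mean. The weak
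Neumann Laplacian $B:V\to V_0'$, $\duav{Bv,w}=(\nabla v,\nabla w)$, restricts to an isomorphism
$V_0\to V_0'$, with inverse $\cN$. We give $V_0'$ the Hilbert norm
$\|v\|_*=\|\nabla\cN v\|$, so that $\|v\|^2\le\|\nabla v\|\|v\|_*$ on $V_0$.

Let $A=I-\Delta$ with domain $W$, and let $H_s=D(A^{s/2})$ with norm $|v|_s=\|A^{s/2}v\|$.
Thus $H_{-1}=V'$, $H_{1/2}=H^{1/2}(\Omega)$, $H_1=V$ and $H_2=W$. For $d\le3$ we have the
continuous embeddings
\begin{equation}\label{emb}
 V\subset L^6(\Omega),\qquad W^{1,3/2}(\Omega)\subset H_{1/2}\subset L^3(\Omega),\qquad
 L^{3/2}(\Omega)\subset H_{-1/2},
\end{equation}
the interpolation inequality $|v|_1^2\le|v|_{1/2}|v|_{3/2}$, and, for $v\in W$, the elliptic
estimates
\begin{equation}\label{ellreg}
 \|\nabla v\|_6\le c\|\Delta v\|,\qquad
 \|\nabla v\|_\infty+\|v-v_\Omega\|_{W^{2,6}(\Omega)}\le c\|\Delta v\|_6 .
\end{equation}
Set $X_T=H^1(0,T;H_{-1/2})\cap L^2(0,T;H_{3/2})$. This space embeds in
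$C([0,T];H_{1/2})$, hence in $L^4(0,T;V)$. For $f\in L^2(0,T;H_{-1/2})$ and
$\sigma_0\in H_{1/2}$, the linear problem $\sigma_t+A\sigma=f$, $\sigma(0)=\sigma_0$ has a unique
solution in $X_T$. It depends continuously on the data and satisfies
\begin{equation}\label{heat}
 \ddt|\sigma|_{1/2}^2+|\sigma|_{3/2}^2\le|f|_{-1/2}^2 .
\end{equation}

\smallskip\noindent{\bf Assumption (A1).}
The functions $h,k$ are Lipschitz continuous on $[0,\infty)\times[-1,1]$, with
$0<\underline h\le h\le\overline h$ and $0<\underline k\le k\le\overline k$.
We put $g(s,r)=0$ for $s<0$. Then $|g(s,r)|\le c(|s|+s^2)$ and
\begin{equation}\label{glip}
 |g(s_1,r_1)-g(s_2,r_2)|\le c(1+|s_1|+|s_2|)^2\big(|s_1-s_2|+|r_1-r_2|\big).
\end{equation}

\smallskip\noindent{\bf Assumption (A2).}
We have $\lambda\ge0$, and $\beta$ is a possibly multivalued maximal monotone graph in
$\RR\times\RR$ with $\overline{\dom\beta}=[-1,1]$ and $0\in\beta(0)$. We write
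$\beta=\partial\hb$, where $\hb:\RR\to[0,\infty]$ is convex and lower semicontinuous and
$\hb(0)=0$. The element of least modulus of $\beta(r)$ is $\beta^0(r)$.

\smallskip\noindent{\bf Phase space.}
Fix $m\in(-1,1)$. As in \cite{SS}, we work in $\cX=\Phi_m\times\Sigma$, where
\[
 \Phi_m=\{\phi\in V:\hb(\phi)\in L^1(\Omega),\ \phi_\Omega=m\},\qquad
 \Sigma=\{s\in H_{1/2}:s\ge0\},
\]
with the metric $|\phi_1-\phi_2|_1+\|\hb(\phi_1)-\hb(\phi_2)\|_1+|s_1-s_2|_{1/2}$.
The bounded subsets of $\cX$ are those contained in one of the sets
\[
 \mathcal B_R=\{(\phi,s)\in\cX:|\phi|_1+\|\hb(\phi)\|_1+|s|_{1/2}\le R\}.
\]
The letter $c$ denotes constants depending only on $\Omega,m,\chi,\lambda,\beta,h,k$.
Further dependences are shown by subscripts, as in $c_R$ and $T_R$. All these constants may
change from line to line.

A \emph{solution} on $[0,T]$ is a quadruple $(\fhi,\mu,\eta,\sigma)$ such that
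\begin{align}
 &\fhi\in H^1(0,T;V')\cap C([0,T];\Phi_m)\cap L^4(0,T;W)\cap L^2(0,T;W^{2,6}(\Omega)),\label{reg1}\\
 &\mu\in L^2(0,T;V),\qquad\eta\in L^2(0,T;L^6(\Omega)),\label{reg2}\\
 &\sigma\in X_T,\qquad\sigma\ge0,\label{reg3}
\end{align}
relation \eqref{CH2} holds almost everywhere, and, for a.e.\ $t$ and all $\xi\in V$,
\begin{align}
 &\duav{\fhi_t,\xi}+(\nabla\mu,\nabla\xi)=0,\label{CH1w}\\
 &\duav{\sigma_t,\xi}+(\nabla\sigma,\nabla\xi)
   =\chi(\sigma\nabla\fhi,\nabla\xi)+(g(\sigma,\fhi),\xi).\label{nutrw}
\end{align}
In particular $|\fhi|\le1$ and $\|\fhi_t\|_*=\|\nabla\mu\|$. A solution on $[0,T_*)$ is a solution
on $[0,T]$ for every $T<T_*$.

The three theorems below correspond to Theorems~2.4, 2.8 and~2.9 of \cite{SS}.

\begin{theorem}\label{thm:wp}
Assume {\rm(A1)}, {\rm(A2)} and
\begin{equation}\label{key}
 \chi^2\le3\underline h .
\end{equation}
Every $(\fhi_0,\sigma_0)\in\cX$ is the initial value of a solution on $[0,\infty)$. The pair
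$(\fhi,\sigma)$ is unique, and so are $\mu$ and $\eta$ if $\beta(m)$ is a singleton. The semigroup
$S(t)(\fhi_0,\sigma_0)=(\fhi(t),\sigma(t))$ is dissipative: there is $R_1$ such that
$S(t)\mathcal B_R\subset\mathcal B_{R_1}$ for all $R$ and all $t\ge T_R$.
\end{theorem}

\begin{remark}
The proviso on $\beta(m)$ is automatic for single-valued $\beta$, which is the working convention
of \cite{SS}. It cannot be omitted: if $\fhi\equiv m$ and $\sigma$ is constant in space, any bounded
measurable $\eta(t)\in\beta(m)$ gives a solution. It has no bearing on $S(t)$.
\end{remark}

The \emph{global attractor} is the compact set $\cA\subset\cX$ that satisfies $S(t)\cA=\cA$ for all
$t\ge0$ and attracts every bounded set in the Hausdorff semidistance of $\cX$. The main result is
the following.

\begin{theorem}\label{thm:attr}
Under the assumptions of Theorem~\ref{thm:wp}, $S(\cdot)$ has a global attractor $\cA$. There is
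$M>0$ such that every $(\phi,s)\in\cA$ satisfies
\begin{equation}\label{boundA}
 \phi\in W,\qquad\|\phi\|_{W^{2,6}(\Omega)}+\|\beta^0(\phi)\|_6+|s|_1\le M .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:H2}
Under the same assumptions, there is $M_1>0$ such that $\|s\|_{H^2(\Omega)}\le M_1$ for every
$(\phi,s)\in\cA$.
\end{theorem}

To obtain bounds for finite and for large times together, we use the following terminology.
Let $y\ge0$ be a function of time associated with each solution on an interval $[0,T_*)$,
$T_*\le\infty$. We call $y$ \emph{controlled} if, for initial data in $\mathcal B_R$,
\[
 y(t)\le c_R\quad\text{for }0\le t<T_*,\qquad y(t)\le c\quad\text{for }T_R\le t<T_*,
\]
with $c,c_R,T_R$ independent of $T_*$. We call $y$ \emph{controlled in mean} if
$t\mapsto\int_{(t-1)_+}^ty$ is controlled. Both classes are stable under sums and under
multiplication by a controlled function. The uniform Gr\"onwall lemma \cite[Lemma~III.1.1]{Te}
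takes the following form.

\begin{lemma}\label{lem:gr}
Let $y,a,e\ge0$, with $y$ locally absolutely continuous, $y(0)\le c_R$ and $y'+e\le ay$.
If $y$ and $a$ are controlled in mean, then $y$ is controlled and $e$ is controlled in mean.
\end{lemma}

\begin{proof}
For $(t-1)_+\le s\le t$ we have $y(t)\le y(s)\exp\int_{(t-1)_+}^ta$. Take $s=0$ if $t\le1$, and average
over $s$ otherwise. This controls $y$. Integrating the inequality over $((t-1)_+,t)$ gives the claim
on $e$.
\end{proof}

\section{A priori bounds, existence and dissipativity}\label{sec:apriori}

\subsection{Estimates at fixed time}

For $\fhi\in W$ with $|\fhi|\le1$ and $\sigma\in V$, set
\[
 \cR(\fhi,\sigma)=\sigma+g(\sigma,\fhi)-\chi\nabla\sigma\cdot\nabla\fhi-\chi\sigma\Delta\fhi,
 \qquad b=1+\|\sigma\|+\|\Delta\fhi\|.
\]
Then \eqref{nutrw} reads $\sigma_t+A\sigma=\cR(\fhi,\sigma)$. Each quadratic term in $\cR$ is the
product of a factor in $L^2(\Omega)$ and a factor in $L^6(\Omega)$. Hence \eqref{emb} and \eqref{ellreg} give
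\begin{equation}\label{Rbound}
 |\cR|_{-1/2}\le c\|\cR\|_{3/2}\le c\,b\,|\sigma|_1 .
\end{equation}
The next lemma contains all the estimates we need from \eqref{CH2}.

\begin{lemma}\label{lem:ell}
Let $\fhi\in W$, $\fhi_\Omega=m$, $\eta\in H$ and $\mu,\sigma\in V$ satisfy \eqref{CH2}. Then
\begin{align}
 &\|\Delta\fhi\|_q+\|\eta\|_q+|\mu_\Omega|\le c\big(1+\|\nabla\mu\|+\|\sigma\|_q\big),
   \qquad q\in\{2,6\},\label{ell1}\\
 &b^4\le c\big(1+\|\sigma\|^4+\|\nabla\fhi\|^2\|\nabla\mu\|^2\big).\label{ell2}
\end{align}
If $\sigma\ge0$, there is also a function $\rho\ge0$ such that
\begin{equation}\label{ell3}
 -\Delta\fhi\le\chi\sigma+\rho,\qquad\|\rho\|_6\le c(1+\|\nabla\mu\|).
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in H$ be a nondecreasing function of $\eta$. The Neumann heat kernel $p_t$ is nonnegative,
symmetric and of unit mass, so the monotonicity of $\beta$ gives
\begin{equation}\label{BS}
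 (-\Delta\fhi,w)=\lim_{t\searrow0}\frac1{2t}\io\!\io p_t(x,y)
 \big(\fhi(x)-\fhi(y)\big)\big(w(x)-w(y)\big)\ge0 .
\end{equation}
Testing \eqref{CH2} by $-\Delta\fhi$ and taking $w=\eta$, we get
\[
 \|\Delta\fhi\|^2\le\|\nabla\mu\|\|\nabla\fhi\|+c(1+\|\sigma\|)\|\Delta\fhi\|,
\]
which proves \eqref{ell2}. Next put $\zeta=\eta-\mu_\Omega$ and $G=\mu-\mu_\Omega+\lambda\fhi$. Then
\[
 -\Delta\fhi+\zeta=\chi\sigma+G,\qquad\|G\|_6\le c(1+\|\nabla\mu\|).
\]
Test this equation by $w=\pm\min\{\zeta_\pm,n\}^{q-1}$, use \eqref{BS} and H\"older's inequality, and
let $n\to\infty$. The result is
\begin{equation}\label{zeta}
 \|\zeta_\pm\|_q\le\|(\chi\sigma+G)_\pm\|_q .
\end{equation}
If $\sigma\ge0$, then $\|\zeta_-\|_6\le\|G\|_6$, and \eqref{ell3} holds with $\rho=|G|+\zeta_-$.

For any sign of $\sigma$, \eqref{zeta} bounds $\|\zeta\|_q$, and hence $\|\Delta\fhi\|_q$, by the right-hand
side of \eqref{ell1}. It remains to bound $\mu_\Omega=\eta-\zeta$. With $\delta=(1-|m|)/2$, convexity gives
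$\eta\,(m\pm\delta-\fhi)\le\hb(m\pm\delta)\le c$, that is, $\delta|\eta|\le c+\eta(\fhi-m)$. Since $\fhi-m$ has
zero mean, $\delta\|\eta\|_1\le c+(\zeta,\fhi-m)\le c+2\|\zeta\|_1$. Thus $|\mu_\Omega|\le c(1+\|\zeta\|_1)$.
\end{proof}

\subsection{The Cahn-Hilliard system with a given nutrient}

Let $J_0(\phi)=\frac12\|\nabla\phi\|^2+\io\hb(\phi)$, with $J_0=+\infty$ on $H\setminus V$. Let
$E(\phi)=J_0(\phi)-\frac\lambda2\|\phi\|^2$ on $\Phi_m$, with $E=+\infty$ on the rest of $m+V_0'$.
The functional $E$ is lower semicontinuous on $m+V_0'$, by Fatou's lemma and because its sublevels are
bounded in $V$. We use two classical facts.
\begin{itemize}
\item[(i)] \cite[Theorem~3.6, Lemma~3.3, Proposition~3.12]{Br} Let $J$ be proper, convex and lower
semicontinuous on a Hilbert space $\mathcal H$. Let $\omega\ge0$, $f\in L^2(0,T;\mathcal H)$ and
$v_0\in\dom J$. There is $v\in H^1(0,T;\mathcal H)$ with $v(0)=v_0$ and
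$\xi:=f+\omega v-v_t\in\partial J(v)$ a.e. Moreover $J(v)$ is absolutely continuous on $[0,T]$, with
derivative $(\xi,v_t)_{\mathcal H}$.
\item[(ii)] (See \cite[Proposition~2.17]{Br}.) In $H$, we have $w\in\partial J_0(\phi)$ if and only if
$\phi\in W$ and $w+\Delta\phi\in\beta(\phi)$ a.e.
\end{itemize}

\begin{lemma}\label{lem:CH}
Given $\fhi_0\in\Phi_m$ and $\sigma\in X_T$, of any sign, there are $\fhi,\mu,\eta$ satisfying \eqref{CH2},
\eqref{reg1}, \eqref{reg2}, \eqref{CH1w} and $\fhi(0)=\fhi_0$. The function $\fhi=\fhi[\sigma]$ is unique,
$E(\fhi)$ is absolutely continuous, and
\begin{equation}\label{enCH}
 \ddt E(\fhi)+\|\nabla\mu\|^2=\chi\duav{\fhi_t,\sigma}.
\end{equation}
For two such solutions, the differences $\bar\fhi=\fhi_1-\fhi_2$ and $\bar\sigma=\sigma_1-\sigma_2$ satisfy
\begin{equation}\label{diffCH}
 \ddt\|\bar\fhi\|_*^2+\|\nabla\bar\fhi\|^2\le c\big(\|\bar\fhi\|_*^2+|\bar\sigma|_{-1}^2\big).
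\end{equation}
\end{lemma}

\begin{proof}
Test the difference of \eqref{CH1w} by $\cN\bar\fhi$. Since $\beta$ is monotone,
\[
 \frac12\ddt\|\bar\fhi\|_*^2+\|\nabla\bar\fhi\|^2\le\lambda\|\bar\fhi\|^2+\chi(\bar\sigma,\bar\fhi)
 \le c\|\nabla\bar\fhi\|\big(\|\bar\fhi\|_*+|\bar\sigma|_{-1}\big).
\]
This gives \eqref{diffCH} and uniqueness.

The functional $J(v)=E(m+v)+\frac{\lambda^2}2\|v\|_*^2$ is convex on $V_0'$, because
$\lambda\|v\|^2\le\|\nabla v\|^2+\lambda^2\|v\|_*^2$ on $V_0$. Apply (i) with $\mathcal H=V_0'$,
$\omega=\lambda^2$, $f=\chi B\sigma$ and $v_0=\fhi_0-m$, and put $\fhi=m+v$. The chain rule in (i) gives
$\ddt E(\fhi)+\|\fhi_t\|_*^2=\chi\duav{\fhi_t,\sigma}$.

To identify the equation, fix a time at which $\xi\in\partial J(v)$ and let
$w=\chi\sigma+\lambda\fhi-\cN\fhi_t$. For $\psi\in\Phi_m$, write the subgradient inequality at
$v+\epsilon(\psi-\fhi)$, divide by $\epsilon$ and let $\epsilon\searrow0$. By the convexity of $J_0$, we obtain
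$J_0(\psi)-J_0(\fhi)\ge(w,\psi-\fhi)$. Thus $\fhi$ attains $j(m)$, where
\[
 j(r)=\inf\{J_0(\psi)-(w,\psi):\psi_\Omega=r\}.
\]
The function $j$ is convex and is finite on $(-1,1)$. If $\ell|\Omega|$ is its right derivative at $m$, then
$w+\ell\in\partial J_0(\fhi)$. By (ii), \eqref{CH2} and \eqref{CH1w} hold with $\mu=\ell-\cN\fhi_t$. Here $\ell$ is
measurable in time, as $j(r)$ depends continuously on $w$. Lemma~\ref{lem:ell} now gives the integrability
required in \eqref{reg1} and \eqref{reg2}.

Finally, $\fhi$ is weakly continuous in $V$ and continuous in $H$. The functions $\frac12\|\nabla\fhi\|^2$ and
$\io\hb(\fhi)$ are lower semicontinuous in time and have a continuous sum, so each is continuous. Hence
$\fhi\in C([0,T];V)$ and, by Scheff\'e's lemma, $\hb(\fhi)\in C([0,T];L^1(\Omega))$.
\end{proof}

In the next three subsections, $(\fhi,\mu,\eta,\sigma)$ is any solution on an interval $[0,T_*)$.

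\subsection{Energy estimate without entropy}

For a constant $K>\chi$ to be chosen, let
\[
 \cL=E(\fhi)+\frac\lambda2|\Omega|+\io(K-\chi\fhi)\sigma\ \ge\ J_0(\fhi).
\]
Both $\fhi$ and $\sigma$ belong to $H^1(0,T;V')\cap L^2(0,T;V)$ for $T<T_*$, so the product rule applies.
Adding \eqref{enCH} to \eqref{nutrw} tested by $K-\chi\fhi$, we find
\begin{align*}
 \ddt\cL+\|\nabla\mu\|^2
 &=-\chi(\sigma,\Delta\fhi)-\chi^2\io\sigma|\nabla\fhi|^2+\io(K-\chi\fhi)g(\sigma,\fhi)\\
 &\le\chi\|\sigma\|\|\Delta\fhi\|-(K-\chi)\underline h\|\sigma\|^2+(K+\chi)\overline k\|\sigma\|_1 .
\end{align*}
By \eqref{ell1}, $\chi\|\sigma\|\|\Delta\fhi\|\le\frac12\|\nabla\mu\|^2+c_1(1+\|\sigma\|^2)$, where $c_1$ does not depend
on $K$. Choosing $(K-\chi)\underline h=c_1+2$, we get
\[
 \ddt\cL+\frac12\|\nabla\mu\|^2+\|\sigma\|^2\le c .
\]
Moreover $\|\nabla\fhi\|^2=-(\fhi,\Delta\fhi)\le c\|\Delta\fhi\|$ and $\hb(\fhi)\le\eta\fhi\le|\eta|$. So \eqref{ell1} gives
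$\cL\le c(1+\|\nabla\mu\|+\|\sigma\|)$, and therefore
\[
 \ddt\cL+\cL+\frac14\big(\|\nabla\mu\|^2+\|\sigma\|^2\big)\le c .
\]
Since $\cL(0)\le c_R$, integration shows that
\begin{equation}\label{step1}
 |\fhi|_1+\|\hb(\fhi)\|_1\ \text{ is controlled},\qquad
 \|\nabla\mu\|^2+\|\sigma\|^2\ \text{ is controlled in mean}.
\end{equation}

\subsection{Summability of $\sigma$}

This is the only step that uses \eqref{key}. Let
\[
 u=(1+\sigma)^{3/4},\qquad P(s)=\frac12\int_0^s\frac{r\,\mathrm dr}{(1+r)^{1/2}},
\]
and note that $0\le P(s)\le\frac13s^{3/2}$ for $s\ge0$. We test \eqref{nutrw} by $(1+\sigma)^{1/2}$, which is a
smooth Lipschitz function of $\sigma\ge0$. Using \eqref{ell3}, we obtain
\begin{align}
 \frac23\ddt\|u\|^2+\frac89\|\nabla u\|^2
 &=-\chi\io P(\sigma)\Delta\fhi+\io g(\sigma,\fhi)(1+\sigma)^{1/2}\nonumber\\
 &\le\Big(\frac{\chi^2}3-\underline h\Big)\io\sigma^{5/2}+c\io(1+\rho)u^2 .\label{L32}
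\end{align}
The first term on the last line is nonpositive. The second is at most
$c\|1+\rho\|_3\|u\|\|u\|_6\le c(1+\|\nabla\mu\|)\|u\|\,|u|_1$. Hence
\begin{equation}\label{L32b}
 \ddt\|u\|^2+|u|_1^2\le c\big(1+\|\nabla\mu\|^2\big)\|u\|^2 .
\end{equation}
As $\|u\|^2\le c(1+\|\sigma\|^2)$, Lemma~\ref{lem:gr} and \eqref{step1} show that $\|u\|$ is controlled and
$|u|_1^2$ is controlled in mean. Now $1+\sigma=u^{4/3}$, so H\"older's inequality and \eqref{emb} give
\[
 \|\sigma\|^2\le\|u\|^{5/3}\|u\|_6,\qquad
 |\sigma|_{1/2}\le c\|\sigma\|_{W^{1,3/2}(\Omega)}\le c\|u\|^{1/3}|u|_1 .
\]
Thus $\|\sigma\|^4$ and $|\sigma|_{1/2}^2$ are controlled in mean. Together with \eqref{ell2} and \eqref{step1},
this proves that
\begin{equation}\label{step2}
 b^4+|\sigma|_{1/2}^2\ \text{ is controlled in mean}.
\end{equation}

\begin{remark}
For $d=2$, condition \eqref{key} can be dropped from all three theorems. Indeed, Ladyzhenskaya's inequality
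gives $\io\sigma^{5/2}\le\|\sigma\|\|u\|_4^2\le c\|\sigma\|\|u\|\,|u|_1$. This only adds $\|\sigma\|^2$ to the
coefficient in \eqref{L32b}.
\end{remark}

\subsection{Fractional regularity of $\sigma$}

By \eqref{Rbound} and interpolation,
\[
 |\cR|_{-1/2}^2\le c\,b^2|\sigma|_{1/2}|\sigma|_{3/2}\le\frac12|\sigma|_{3/2}^2+c\,b^4|\sigma|_{1/2}^2 .
\]
Inserting this in \eqref{heat}, we get
\[
 \ddt|\sigma|_{1/2}^2+\frac12|\sigma|_{3/2}^2\le c\,b^4|\sigma|_{1/2}^2 .
\]
By \eqref{step2}, Lemma~\ref{lem:gr} applies. Since $\sigma_t=\cR-A\sigma$, we conclude that
\begin{equation}\label{step3}
 |\sigma|_{1/2}\ \text{ is controlled},\qquad
 |\sigma|_{3/2}^2+|\sigma_t|_{-1/2}^2\ \text{ is controlled in mean}.
\end{equation}
Interpolation, \eqref{ellreg}, \eqref{ell1} and \eqref{step1} then show that
\begin{equation}\label{step4}
 |\sigma|_1^4+\|\nabla\fhi\|_\infty^2+\|\fhi_t\|_*^2+|\sigma_t|_{-1}^2\ \text{ is controlled in mean}.
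\end{equation}
No further a priori estimate is needed.

\subsection{Existence and dissipativity}

Fix $(\fhi_0,\sigma_0)\in\mathcal B_R$ and $T\le1$, and let $\mathcal F$ be the closed unit ball of
$L^2(0,T;H_{-1/2})$. For $f\in\mathcal F$, let $\sigma\in X_T$ solve $\sigma_t+A\sigma=f$, $\sigma(0)=\sigma_0$. Let
$\fhi=\fhi[\sigma]$, and put $\mathcal Tf=\cR(\fhi,\sigma)$. We show that $\mathcal T$ has a fixed point if $T$ is small.
Below, $o(1)$ refers to $T\searrow0$ and is uniform in $f$.

By \eqref{heat}, the norms of $\sigma$ in $L^\infty(0,T;H)$ and $L^4(0,T;V)$ are at most $c_R$. Thus
$\int_0^T\|\nabla\sigma\|^2\le c_RT^{1/2}$. Since $\duav{\fhi_t,\sigma}=-(\nabla\mu,\nabla\sigma)$, \eqref{enCH} gives
\begin{equation}\label{loc}
 E(\fhi(t))+\frac12\int_0^t\|\nabla\mu\|^2\le E(\fhi_0)+c_RT^{1/2},\qquad0\le t\le T .
\end{equation}
It follows that $\|\nabla\fhi\|\le c_R$ and $\|\fhi(T)-\fhi_0\|_*\le c_RT^{1/2}$. By lower semicontinuity,
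$E(\fhi(T))\ge E(\fhi_0)-o(1)$, so \eqref{loc} yields $\int_0^T\|\nabla\mu\|^2=o(1)$. Then $\int_0^Tb^4=o(1)$ by
\eqref{ell2}, and \eqref{Rbound} gives
\[
 \|\mathcal Tf\|_{L^2(0,T;H_{-1/2})}\le c\|b\|_{L^4(0,T)}\|\sigma\|_{L^4(0,T;V)}=o(1).
\]
We fix $T$ so small that $\mathcal T(\mathcal F)\subset\mathcal F$.

In the weak topology, the convex set $\mathcal F$ is compact and metrizable. If $f_n\rightharpoonup f$ in
$\mathcal F$, then $\sigma_n\to\sigma$ in $L^2(0,T;V)$ by the Aubin-Lions lemma, and $\fhi_n\to\fhi$ in $L^2(0,T;V)$
by \eqref{diffCH}. Hence $\sigma_n\nabla\fhi_n\to\sigma\nabla\fhi$ and $g(\sigma_n,\fhi_n)\to g(\sigma,\fhi)$ in
$L^1(\Omega\times(0,T))$. So the bounded sequence $\mathcal Tf_n$ converges to $\mathcal Tf$ against smooth test
functions, and therefore weakly. The Schauder-Tychonoff theorem provides a fixed point.

For this fixed point \eqref{nutrw} holds. Testing it by $-\sigma_-$ gives
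$\ddt\|\sigma_-\|^2\le c\|\nabla\fhi\|_\infty^2\|\sigma_-\|^2$, with an integrable coefficient. Thus $\sigma\ge0$, and we have
a solution on $[0,T]$.

By uniqueness, which is proved independently in Section~\ref{sec:uni}, this solution extends to a maximal
interval $[0,T_*)$. Suppose $T_*<\infty$. Then $\sigma\in X_{T_*}$ by \eqref{step3}, and Lemma~\ref{lem:CH} extends
the solution to $[0,T_*]$, with final value in $\cX$. Local existence from that value contradicts maximality.
Hence $T_*=\infty$. Dissipativity is contained in \eqref{step1} and \eqref{step3}.

\section{Uniqueness}\label{sec:uni}

The following estimate gives uniqueness, and it will also give compactness.

\begin{proposition}\label{prop:stab}
Consider two solutions on $[t_0,t_1]$, with $\|\sigma_1\|_3\le L$ on that interval. Put
$\bar\fhi=\fhi_1-\fhi_2$, $\bar\sigma=\sigma_1-\sigma_2$ and
\[
 D=\|\bar\fhi\|_*^2+|\bar\sigma|_{-1}^2,\qquad
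 a=1+\|\nabla\fhi_2\|_\infty^2+|\sigma_1|_1^4+|\sigma_2|_1^4 .
\]
Then
\begin{equation}\label{stab}
 D(t_1)+\int_{t_0}^{t_1}\big(\|\nabla\bar\fhi\|^2+\|\bar\sigma\|^2\big)
 \le c_L\,D(t_0)\exp\Big(c_L\int_{t_0}^{t_1}a\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $z=A^{-1}\bar\sigma$, so that $|z|_1=|\bar\sigma|_{-1}$ and $\|\nabla z\|_6\le c\|\bar\sigma\|$. Test the difference of
\eqref{nutrw} by $z$. With $g_i=g(\sigma_i,\fhi_i)$, this gives
\[
 \frac12\ddt|\bar\sigma|_{-1}^2+\|\bar\sigma\|^2
 =\chi(\sigma_1\nabla\bar\fhi,\nabla z)+\chi(\bar\sigma\nabla\fhi_2,\nabla z)+(\bar\sigma+g_1-g_2,z).
\]
The first term on the right is at most $cL\|\nabla\bar\fhi\|\|\bar\sigma\|$. By \eqref{glip}, the other two add up to at most
\[
 c\big(\|\nabla\fhi_2\|_\infty+\|1+\sigma_1+\sigma_2\|_6^2\big)\big(\|\bar\sigma\|+\|\bar\fhi\|\big)|z|_1
 \le c\,a^{1/2}\big(\|\bar\sigma\|+\|\nabla\bar\fhi\|\big)|\bar\sigma|_{-1}.
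\]
By Young's inequality there is a constant $\kappa=\kappa(L)>0$ such that
\[
 \ddt|\bar\sigma|_{-1}^2+\|\bar\sigma\|^2\le\kappa\|\nabla\bar\fhi\|^2+c\,a\,|\bar\sigma|_{-1}^2 .
\]
Add $\kappa+1$ times \eqref{diffCH} and apply Gr\"onwall's lemma.
\end{proof}

By \eqref{reg1} and \eqref{reg3}, any two solutions have a finite $L$ and an integrable $a$. Hence the initial data
determine $(\fhi,\sigma)$, and with it $\nabla\mu$. At a.e.\ time, two choices of $\eta$ therefore differ by a
constant. If this constant is not zero, $\fhi(t)$ takes its values a.e.\ in the countable set where $\beta$ is
multivalued. A function in $V$ has zero gradient a.e.\ on each level set, so $\fhi(t)\equiv m$ and $\beta(m)$ is not a
singleton. This completes the proof of Theorem~\ref{thm:wp}.

For initial data in $\mathcal B_R$, \eqref{step3} and \eqref{step4} bound $L$ and $\int_0^ta$ in terms of $R$ and $t$. So
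\eqref{stab} also shows that the semigroup is \emph{closed} in the sense of \cite{PZ}:
\begin{equation}\label{closed}
 x_n\to x\ \text{ and }\ S(t)x_n\to y\ \text{ in }\cX\quad\Longrightarrow\quad y=S(t)x .
\end{equation}

\section{Asymptotic compactness and existence of the attractor}\label{sec:asy}

We now prove Theorem~\ref{thm:attr}. Take a solution starting in $\mathcal B_R$ and $\tau\in(0,1]$. Apply
Proposition~\ref{prop:stab} to this solution and its translate by $\tau$, so that $D$ becomes
\[
 D_\tau(t)=\|\fhi(t+\tau)-\fhi(t)\|_*^2+|\sigma(t+\tau)-\sigma(t)|_{-1}^2 .
\]
For $t\ge T_R$, \eqref{step3} and \eqref{step4} bound $L$ and $\int_{t-1}^ta$ independently of $R$ and $\tau$. Thus
$D_\tau(t)\le cD_\tau(t_0)$ for all $t_0\in[t-1,t]$. Averaging over $t_0$ and using \eqref{step4} again,
\begin{equation}\label{lip}
 D_\tau(t)\le c\int_{t-1}^tD_\tau
 \le c\,\tau^2\int_{t-1}^{t+1}\big(\|\fhi_t\|_*^2+|\sigma_t|_{-1}^2\big)\le c\,\tau^2 .
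\end{equation}
Letting $\tau\searrow0$, we obtain $\|\nabla\mu\|+|\sigma_t|_{-1}\le c$ for a.e.\ $t\ge T_R$.

The rest of the regularity is obtained at fixed time. First, \eqref{ell1} with $q=2$ gives $b\le c$. Then, by
\eqref{Rbound} and \eqref{step3},
\[
 |\sigma|_1^2=\duav{\cR-\sigma_t,\sigma}\le\big(c\,b\,|\sigma|_{1/2}+|\sigma_t|_{-1}\big)|\sigma|_1\le c|\sigma|_1 ,
\]
so $|\sigma|_1\le c$. Finally, \eqref{ell1} with $q=6$ bounds $\|\fhi\|_{W^{2,6}(\Omega)}$ and $\|\eta\|_6$, and
$|\beta^0(\fhi)|\le|\eta|$. We have found $M$, independent of $R$, such that for a.e.\ $t\ge T_R$ the solution lies in
\[
 \cK=\{(\phi,s)\in\cX:\ \eqref{boundA}\text{ holds}\}.
\]

The set $\cK$ is compact in $\cX$. Indeed, any sequence in $\cK$ has a subsequence such that
$(\phi_n,s_n)\to(\phi,s)$ weakly in $W^{2,6}(\Omega)\times V$ and strongly in $V\times H_{1/2}$, and
$\beta^0(\phi_n)\rightharpoonup\eta$ in $L^6(\Omega)$. Maximal monotonicity gives $\eta\in\beta(\phi)$, so $(\phi,s)\in\cK$.
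By convexity,
\[
 \|\hb(\phi_n)-\hb(\phi)\|_1\le\big(\|\beta^0(\phi_n)\|+\|\eta\|\big)\|\phi_n-\phi\|\to0 .
\]
Since trajectories are continuous in $\cX$, it follows that $S(t)\mathcal B_R\subset\cK$ for \emph{every} $t\ge T_R$.
Thus $\cK$ is a compact absorbing set.

A closed semigroup with a compact absorbing set has a global attractor \cite{PZ}; we recall the argument. Let $\cA$
be the set of all limits of sequences $S(t_n)x_n$ with $x_n\in\cK$ and $t_n\to\infty$. It is a nonempty closed subset
of $\cK$. By compactness it attracts $\cK$, and hence every bounded set. Let $y=\lim S(t_n)x_n\in\cA$ and $t\ge0$.
Along a subsequence, $S(t_n\pm t)x_n\to y^\pm\in\cA$, and \eqref{closed} gives $S(t)y=y^+$ and $S(t)y^-=y$. So
$S(t)\cA=\cA$. As $\cA\subset\cK$, Theorem~\ref{thm:attr} is proved.

\subsection{Additional regularity of the attractor}

It remains to prove Theorem~\ref{thm:H2}. Throughout, $t\ge T_R$, and $T_R$ is increased when necessary. The bounds
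defining $\cK$ give $\|\cR\|\le c$. Since $|e^{-rA}v|_{7/4}\le c\,r^{-7/8}\|v\|$, the variation of constants formula on
$[t-1,t]$ bounds $\sigma(t)$ in $H_{7/4}\subset L^\infty(\Omega)$.

Let $\bar\fhi,\bar\sigma$ again be the differences between the solution and its translate by $\tau$. Test the difference
of \eqref{nutrw} by $\bar\sigma$. As $\sigma$ and $\nabla\fhi$ are now bounded,
\[
 \ddt\|\bar\sigma\|^2\le c\big(\|\nabla\bar\fhi\|^2+\|\bar\sigma\|^2\big).
\]
Integrate from $t_0$ to $t$ and average over $t_0\in[t-1,t]$. By \eqref{stab} and \eqref{lip},
\[
 \|\bar\sigma(t)\|^2\le c\int_{t-1}^t\big(\|\nabla\bar\fhi\|^2+\|\bar\sigma\|^2\big)\le cD_\tau(t-1)\le c\,\tau^2 .
\]
Hence $\|\sigma_t\|\le c$ and $|\sigma|_2=\|\cR-\sigma_t\|\le c$ for a.e.\ $t\ge T_R$. By weak lower semicontinuity, the last
bound holds for every $t\ge T_R$. Since $\cA$ is bounded and $S(t)\cA=\cA$, it holds on $\cA$.

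\end{document}
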